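\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\aH}{\overline{\mathbf{H}}}

\begin{document}

\title{Commutative coordinates for modular Garside groups}
\author{Claude}
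\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietzel decomposed the lattice of a modular Garside group into beams and coordinatized those of dimension $\delta\geq4$ over discretely valued skew fields. We prove that these skew fields are commutative. For $\delta\geq7$ we determine the beams completely: they are exactly the lattices of $\F_q[[t]]$-lattices in $\F_q((t))^\delta$. This fails for $\delta=5$. On the way, we show that Bruhat--Tits buildings of higher rank have no cocompact Galois lattices, which answers the cocompact case of a question of Bader, Caprace and L\'ecureux.
\end{abstract}

\maketitle

\section{Introduction}

Divisibility turns a Garside group into a lattice on which the group acts regularly. It is natural to ask which lattices arise in this way. We study this question for modular lattices, in the language of Rump.

\medskip
\textbf{Definition.} \cite{Ru} A \emph{right $\ell$-group} is a group with a lattice order that is preserved by right multiplication. A \emph{strong order unit} is an element $s>e$ such that left multiplication by $s$ is a lattice automorphism and every element lies below a power of $s$. A \emph{modular Garside group} is a modular right $\ell$-group with a strong order unit $s$ for which $[s^{-1},e]$ is finite.
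\medskip

For a discretely valued skew field $Q$ with valuation ring $R$, let $\Lat(Q^\delta)$ be the lattice of finitely generated $R$-submodules spanning $Q^\delta$. Lattices of this form are called \emph{coordinatizable}. Our starting point is the main result of \cite{Di}.

\begin{thm*}[Dietzel]
The lattice of a modular noetherian right $\ell$-group with strong order unit is a finite product of indecomposable lattices, its \emph{beams}, which are permuted by right multiplication. Each beam of dimension $\delta\geq4$ is isomorphic to some $\Lat(Q^\delta)$.
\end{thm*}

This theorem does not say which $Q$ occur. For Garside groups we prove the following.

\begin{thmA}
Let $\beth$ be a beam of dimension $\delta$ of a modular Garside group.
\begin{enumerate}
\item If $\delta\geq4$, or if $\delta=3$ and $\beth$ is coordinatizable, then $\beth\cong\Lat(F^\delta)$ for a commutative local field $F$.
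\item If $\delta\geq7$, then $\beth\cong\Lat(\F_q((t))^\delta)$ for a prime power $q$. All these lattices occur.
\end{enumerate}
There are non-coordinatizable beams of dimension $3$, and $\Lat(\Q_p^5)$ occurs for every odd prime $p$ that splits in $\Q(\sqrt{-7})$.
\end{thmA}

Thus (1) is optimal, and the optimal bound in (2) is $6$ or $7$. We do not decide which.

Coordinatizable beams are closely related to affine buildings \cite{Hi}, so one would like to use the arithmeticity theorem of Margulis. In positive characteristic there is an obstacle: a discrete group of automorphisms of the building might induce infinitely many automorphisms of the field. Bader, Caprace and L\'ecureux \cite{BCL} call a lattice with this property a \emph{Galois lattice}. They prove that Galois lattices exist in rank one and are non-linear in higher rank, and they leave their existence in higher rank open; see also \cite{BFL}. We remove the obstacle for buildings of every type.

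\begin{thmB}
Let $X$ be the Bruhat--Tits building of an absolutely almost simple group of rank at least $2$ over a nonarchimedean local field $F$. Every discrete cocompact subgroup of $\Aut(X)$ has finite image in $\Aut(F)$.
\end{thmB}

The closest predecessor of Theorem A is the work of Mohammadi and Salehi Golsefidy \cite{MS} on discrete vertex-transitive groups of a single building in characteristic zero. For a Garside group with only one beam, of characteristic zero and dimension $\delta\geq5$, it gives $Q=\Q_p$ and $\delta\leq8$. We follow their strategy, which goes back to \cite{BP,PY}, of studying the size and the numerator of the covolume. Beyond their result, we treat positive characteristic, any number of beams, and the dimensions $3$ and $4$. We also exclude the dimensions $7$ and $8$, where a covolume argument alone does not suffice. The examples in Theorem A come from known constructions \cite{CS,HH,MS,PY,Ra}.

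The article is arranged as follows.
\begin{itemize}
\item[Section 2.] We collect facts on buildings and arithmetic groups.
\item[Section 3.] We prove Theorem B by applying the field of norms to a periodic flat.
\item[Section 4.] We attach an arithmetic group to a beam and derive an identity for its covolume.
\item[Section 5.] We prove commutativity in positive characteristic.
\item[Section 6.] We prove commutativity, and $\delta\leq8$, in characteristic zero.
\item[Section 7.] We exclude $\delta=7,8$ in characteristic zero.
\item[Section 8.] We give the examples.
\item[Section 9.] We assemble Theorem A and state what remains open.
\end{itemize}

\section{Preliminaries}

\subsection{Beams and buildings}

Let $\beth=\Lat(Q^\delta)$, with $\delta\geq3$, be a beam of a modular Garside group. The residue field of $Q$ is finite, and completing $Q$ does not change $\beth$. So we always assume that $Q$ is a central division algebra of some degree $d$ over a nonarchimedean local field $F$, and we put
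\[ n=\delta d. \]

The map $\Rad$, which sends an element to the meet of its lower covers, is multiplication by a uniformizer. It is central in $\Aut(\beth)$, and its orbits are the vertices of the building $X$ of $\PGL_\delta(Q)$. Fix a \emph{height} function $\beth\to\Z$ that increases by $1$ along coverings. Height modulo $\delta$ is the type of a vertex, and the elements of a given height correspond bijectively to the vertices of one type. An automorphism of $\beth$ shifts all heights by a constant, so it rotates the types.

By Dietzel's theorem, the Garside group acts on the product of the beams not isomorphic to $\beth$. The stabilizer of a point of this product acts regularly on the remaining factor $\beth^k$. Throughout, an \emph{action} on a product of beams is by lattice automorphisms that permute the factors.

Now let $X$ be the building of an arbitrary absolutely almost simple, simply connected $F$-group $\bH$ of rank at least $2$. Then $\Aut(X)$ is the group of semilinear automorphisms of $\bH$; see \cite{BCL}. We write $g\mapsto\sigma_g$ for the resulting homomorphism to $\Aut(F)$. The image $H^+$ of $\bH(F)$ is closed, normal and cocompact in $\Aut(X)$. Every $g$ with $\sigma_g=1$ has a positive power in $H^+$.

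\subsection{Arithmetic groups}

We use arithmeticity and superrigidity in the following form. We write $\psi:\bH\to\aH$ for the adjoint quotient and $\mathbf Z$ for its kernel.

\begin{thm}[{\cite[Chapters II, VIII, IX]{Ma}, \cite{Ve}}]\label{margulis}
Let $\Gamma$ be discrete and cocompact in a finite product $\prod_i\PGL_{\delta_i}(Q_i)$, where the $Q_i$ are as above and all $\delta_i\geq3$. There is a unique partition of the factors into \emph{blocks} such that $\Gamma$ projects to an irreducible discrete subgroup of each block. The group $\Gamma$ has finite index in the product of these projections.

If there is just one block, the product has the form $\prod_{v\in S}\aH(K_v)$ and $\Gamma$ is $S$-arithmetic. Here $K$ is a global field, and $\bH$ is an absolutely almost simple, simply connected $K$-group which is anisotropic over $K$ and at all archimedean places. Every continuous automorphism of the product that commensurates $\Gamma$ comes from a semilinear automorphism of $\aH$ over an automorphism of $K$ preserving $S$.
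\end{thm}

Note that $\Aut(K)$ is finite. If $\bH$ has type $A_{n-1}$, then either $\bH=\SL_1(B)$ for a division algebra $B$ of degree $n$ over $K$, or $\bH=\SU(B,*)$ for a central simple algebra $B$ of degree $n$ over a separable quadratic extension $L$ of $K$. In the first, \emph{inner}, case we put $L=K$. Let $\chi$ be the character of $L/K$. The places of $S$ split in $L$. In characteristic zero, $K$ is totally real and $L$ is totally imaginary.

Let $(P_w)$ be a coherent family of parahoric subgroups of the groups $\bH(K_w)$, with $P_v$ a vertex stabilizer for $v\in S$. Put $\Delta=\bH(K)\cap\prod_{w\notin S}P_w$. Let $q_w$ be the order of the residue field at $w$, and let $M_w$ be the finite reductive quotient of $P_w$. Let $\mathcal M_w$ be the corresponding group for a special parahoric subgroup of the quasi-split inner form, hyperspecial if $w$ is unramified in $L$. Set
\[
\lambda_w=\frac{|\mathcal M_w|'}{|M_w|'},\qquad e_w=\lambda_w\prod_{j=2}^n\bigl(1-\chi^j(w)q_w^{-j}\bigr)^{-1}.
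\]
The dash denotes the part prime to $q_w$, and $\chi^j$ is the trivial character for even $j$.

Each $\lambda_w$ is an integer. Indeed, the Weyl group of $M_w$ is a reflection subgroup $W'$ of the Weyl group $W$ of $\mathcal M_w$. By Steinberg's order formula, $\pm\lambda_w$ is the value at $q_w$ of the graded trace of the Frobenius twist of $M_w$ on the $W'$-invariants of the coinvariant algebra of $W$. This is a polynomial over $\Z$.

If $\bH(K_w)$ is a special linear group over a division algebra of degree $d_w$, then
\begin{equation}\label{division}
\prod_{1\leq i<n,\ d_w\nmid i}(q_w^i-1)\quad\text{divides}\quad\lambda_w,
\end{equation}
with equality for maximal $P_w$. We always have $e_w>1$. Let $E$ be the set of places that are unramified in $L$ and at which $P_w$ is not hyperspecial. By \cite[Proposition 2.10]{Pr}, $e_w\geq q_w^n/(q_w+1)$ for $w\in E$. This exceeds $n$ when $n\geq6$.

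The \emph{mass} of an action with finite stabilizers is the sum, over all orbits, of the reciprocal orders of the stabilizers. Passing to a subgroup multiplies it by the index. Let $\mu$ be the mass of $\Delta$ on the vertices of one type in $\prod_{v\in S}X_v$, where $X_v$ is the building at $v$. It does not depend on the type.

\begin{thm}[{\cite[Theorem 3.7]{Pr}}]\label{prasad}
In characteristic $p$, the number $\mu$ is a power of $p$ times $\prod_{j=2}^nL(j,\chi^j)\prod_w\lambda_w$. In characteristic zero,
\[
\mu=D_K^{(n^2-1)/2}\,\mathfrak d^{a_n}c_n^m\prod_we_w=2^{-m(n-1)}\prod_{j=2}^n|L(1-j,\chi^j)|\prod_w\lambda_w .
\]
Here $m=[K:\Q]$, the numbers $D_K$ and $D_L=D_K^2\mathfrak d$ are the absolute values of the discriminants, and
\[
a_n=\sum_{3\leq j\leq n,\ j\text{ odd}}\bigl(j-\tfrac12\bigr),\qquad c_n=\prod_{j=2}^n\frac{(j-1)!}{(2\pi)^j}.
\]
\end{thm}

We have used the functional equation and the fact that the Tamagawa number of $\bH$ is $1$; for function fields, see \cite{GL}.

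\section{Field automorphisms and periodic flats}

Let $F=\kappa((t))$ with $\kappa$ finite. We need the following theorem of Wintenberger \cite{Wi}, in the form given by Keating \cite[Theorem 1.1]{Ke}.

\begin{thm}\label{norms}
For every closed abelian subgroup $A\leq\Aut_\kappa(F)$, there is a totally ramified abelian extension $F_\infty$ of a local field $F_0$ such that $(F,A)$ is isomorphic to the field of norms of $F_\infty/F_0$ with its action of $\mathrm{Gal}(F_\infty/F_0)$.
\end{thm}

Thus $F^\times$ is the inverse limit, under the norm maps, of the multiplicative groups of the finite subextensions $F'/F_0$. The projections $F^\times\to F'^\times$ are $A$-equivariant and preserve normalized valuations.

\begin{lem}\label{cocycle}
Let $\sigma,\tau\in\Aut_\kappa(F)$ commute. Suppose that $\tau(x)/x=\sigma(y)/y$, where $x\in F^\times$ has valuation $N$ and $y$ is a unit. Then $\tau^N=1$.
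\end{lem}

\begin{proof}
Apply Theorem \ref{norms} to the closure $A$ of $\langle\sigma,\tau\rangle$. Let $F'/F_0$ be a finite cyclic subextension, with Galois group generated by $\rho$. Write $\sigma=\rho^i$ and $\tau=\rho^j$ on $F'$, with $i,j\geq0$. If $x',y'$ are the images of $x,y$, put
\[ z=\prod_{0\leq a<j}\rho^a(x')\Big/\prod_{0\leq a<i}\rho^a(y'). \]
The hypothesis gives $\rho(z)=z$, so $z\in F_0$. Hence its valuation $jN$ in $F'$ is divisible by $[F':F_0]$, which means that $\tau^N$ is trivial on $F'$. The finite cyclic quotients of $A$ separate its points, so $\tau^N=1$.
\end{proof}

\begin{prop}\label{linear-element}
In the situation of Theorem B, let $F=\kappa((t))$ and let $\Gamma\leq\Aut(X)$ be discrete and cocompact. Then $\Gamma\cap H^+$ is infinite.
\end{prop}

\begin{proof}
By \cite[Theorem 1.2]{CC}, some $\gamma\in\Gamma$ is strongly regular hyperbolic, so its set of minimal displacement is an apartment $\mathcal A$. The centralizer of $\gamma$ in $\Gamma$ is cocompact on $\mathcal A$. Indeed, as $g$ runs through the elements of $\Gamma$ that move a point of $\mathcal A$ into a fixed compact set, $g\gamma g^{-1}$ takes only finitely many values.

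By Bieberbach's theorem, $\Gamma$ therefore contains a group $C\cong\Z^r$ acting faithfully on $\mathcal A$ by translations, where $r=\dim\mathcal A\geq2$. After shrinking $C$, we may assume that it acts trivially on $\kappa$.

Let $\mathbf T$ be the maximal split torus belonging to $\mathcal A$. Let $U$ be the group of all automorphisms of $X$ that induce a translation of $\mathcal A$. It normalizes $\mathbf T$ and fixes its characters, so it acts semilinearly on each root space $\mathfrak h_a$ of the Lie algebra. Taking determinants in a fixed basis gives a map $c_a:U\to F^\times$ with
\[ c_a(gh)=c_a(g)\,\sigma_g(c_a(h)). \]
Hence $\ord_F\circ\, c_a$ is a continuous homomorphism $U\to\Z$. It vanishes on the compact pointwise stabilizer of $\mathcal A$, and on $\mathbf T(F)$ it equals $\dim\mathfrak h_a\cdot(\ord_F\circ\, a)$. It is thus a nonzero multiple of the root $a$, evaluated at the translation vector. Since the roots span the dual space, these homomorphisms generate a subgroup of finite index in $\mathrm{Hom}(C,\Z)$.

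Take two members $g,h$ of a basis of $C$. A suitable product $c$ of powers of the $c_a$ satisfies $\ord_Fc(g)\neq0$ and $\ord_Fc(h)=0$. From $gh=hg$ we get
\[ \sigma_h(c(g))/c(g)=\sigma_g(c(h))/c(h). \]
By Lemma \ref{cocycle}, $\sigma_h$ has finite order. So a positive power of $h$ lies in $H^+$.
\end{proof}

\begin{proof}[Proof of Theorem B]
In characteristic zero, $\Aut(F)$ is finite. Otherwise, let $\Gamma$ be discrete and cocompact, and let $H$ be the closure of $H^+\Gamma$. The action of $\bH(F)$ on $H/\Gamma$ preserves a finite measure and has central kernel. It is ergodic because $\Gamma$ is dense in $H/H^+$.

The Stuck--Zimmer theorem over local fields \cite{Le} says that such an action is essentially transitive or has central stabilizers almost everywhere. The stabilizer of $h\Gamma$ in $H^+$ is $h(\Gamma\cap H^+)h^{-1}$, which is infinite by Proposition \ref{linear-element}. So there is a conull orbit, and $\Gamma\cap H^+$ has finite covolume in $H^+$. Since $H^+$ is normal and cocompact, $\Gamma\cap H^+$ has finite covolume in $\Aut(X)$, and hence finite index in $\Gamma$.
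\end{proof}

\section{The arithmetic group of a beam}

\begin{lem}\label{discrete}
Let $G$ act regularly on $\prod_{i=1}^k\Lat(Q_i^{\delta_i})$, where no $\delta_i$ equals $2$. The image of $G$ in $\Aut(\prod X_i)$ is discrete and vertex-transitive. It has a subgroup of finite index in $\prod\PGL_{\delta_i}(Q_i)$.
\end{lem}

For $\delta_i=1$, the building $X_i$ is a point, and we omit this factor from the last product.

\begin{proof}
Let $G_0$ be the kernel of the action on the set of factors. Let $Z\cong\Z^k$ be generated by the maps $\Rad$ of the factors. It is normalized by $G$ and centralized by $G_0$, so $GZ$ normalizes $G_0$.

The Hasse graph of the product is connected and locally finite. Choose a ball around a point $o$ so large that it meets all $G_0$-orbits and that the elements of $G_0$ moving $o$ into it generate $G_0$. The stabilizer $(GZ)_o$ permutes the ball and, by conjugation, this finite generating set. An element fixing both pointwise is trivial. So $(GZ)_o$ is finite, and dividing by $Z$ gives the first claim.

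Fix $i$ with $\delta_i\geq3$. The stabilizer in $G_0$ of a vertex of $\prod_{j\neq i}X_j$ induces a discrete cocompact group on $X_i$. By Theorems B and \ref{margulis}, this group is virtually arithmetic, over a global field $K_i$. It is commensurated by the image of $G_0$ in $\Aut(X_i)$. By Theorem \ref{margulis}, $G_0$ therefore acts on the center of $Q_i$ through the finite group $\Aut(K_i)$. This proves the second claim.
\end{proof}

\begin{cor}\label{virtual}
Let $G$ be a modular Garside group with $k$ beams, none of dimension $2$ or $3$. Then $G$ has a subgroup of finite index $\Z^k\times\Gamma_1\times\dots\times\Gamma_r$, where the $\Gamma_i$ are $S$-arithmetic. In particular, $G$ is residually finite.
\end{cor}

\begin{proof}
The height shifts and the action on $\prod X_i$ embed $G_0$ into the product of $\Z^k$ and the image of $G_0$. The index is finite because $[Z:Z\cap G]=|(GZ)_o|$ is finite. Now use Lemma \ref{discrete} and Theorem \ref{margulis}.
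\end{proof}

From here until the end of Section \ref{seven}, let $G$ act regularly on $\beth^k$, where $\beth=\Lat(Q^\delta)$ and $\delta\geq3$.

\begin{prop}\label{model}
There are $K,S,\bH$ as in Theorem \ref{margulis}, with $\aH(K_v)\cong\PGL_\delta(Q)$ for $v\in S$, and a discrete vertex-transitive group $\Lambda$ on $Y=\prod_{v\in S}X_v$ with the following properties. The group $\Gamma=\Lambda\cap\aH(K)$ is $S$-arithmetic, and $A=\Lambda/\Gamma$ is a subgroup of $\Aut(K)$ preserving $S$.
\end{prop}

\begin{proof}
The part of the image of $G$ that lies in $\PGL_\delta(Q)^k$ is normal and of finite index. So $G$ permutes its blocks. Let $J$ be a block, and let $\Lambda$ be the group induced on $Y=X^J$ by the stabilizer of $J$. It contains an irreducible arithmetic group as a normal subgroup of finite index.

Let $O$ be a $\Lambda$-orbit of vertices of $Y$. For $g\in G$, the subset $gO$ of $X^{gJ}$ depends only on $gJ$. The vertices of $X^k$ whose $gJ$-component lies in $gO$ for every $g$ form a nonempty $G$-invariant set. As $G$ is transitive, $O$ contains all vertices of $Y$.

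Theorem \ref{margulis} gives a homomorphism $\Lambda\to\Aut(K)$. An element of its kernel is a $K$-automorphism of $\aH$ that rotates the types of $X_v$. It is therefore inner.
\end{proof}

For $w\notin S$, the group $\Gamma$ is bounded in $\aH(K_w)$, so it fixes a point of the building at $w$. Being finitely generated, it is integral at almost all places. We can thus choose a coherent family $(P_w)$ such that $\Gamma$ normalizes $P_w$ for all $w\notin S$. Put $\Gamma'=\Gamma\cap\psi\bH(K)$. Then $\Gamma'\leq\psi\Delta$, because parahoric subgroups of $\bH(K_w)$ are self-normalizing.

\begin{prop}\label{identity}
For a vertex $y$ of $Y$,
\begin{equation}\label{mass}
|\Lambda_y|\cdot[\psi\Delta:\Gamma']\cdot|\mathbf Z(K)|\cdot\delta^{|S|}\cdot\mu=|A|\cdot[\Gamma:\Gamma'].
\end{equation}
In particular, $\ord_\ell\mu\leq\ord_\ell|A|$ for every prime $\ell\nmid n$.
\end{prop}

\begin{proof}
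On the set of all vertices of $Y$, the group $\Lambda$ has mass $1/|\Lambda_y|$ and $\psi\Delta$ has mass $|\mathbf Z(K)|\delta^{|S|}\mu$. Computing the mass of $\Gamma'$ from both gives \eqref{mass}. The group $\Gamma/\Gamma'$ embeds into the flat cohomology group $H^1(K,\mathbf Z)$, which is killed by $n$.
\end{proof}

\section{Beams of positive characteristic}

Let $F$ have characteristic $p$, and suppose that $d>1$. Then $n\geq6$ is composite. Let $T$ be the set of places at which $\bH(K_w)$ is a special linear group over a noncommutative division algebra, so that $S\subseteq T$. Put $c=2$ in the inner case and $c=1$ otherwise.

\begin{lem}\label{places}
We have $|T|>c$.
\end{lem}

\begin{proof}
In the inner case, the local invariants of $B$ have sum zero, and the least common multiple of their orders is $n$. If only two were nonzero, both would have order $n$. But those in $S$ have order $d<n$.

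In the outer case, suppose that $|T|=1$. Then $B=M_\delta(D)$ for a division algebra $D$ of degree $d$ over $L$, and $\bH=\SU(h)$ for a hermitian form $h$ on $D^\delta$. The equation $h(x,x)=0$ is a system of $d^2$ quadratic forms over $K$ in $2\delta d^2>4d^2$ variables. As $K$ is a $C_2$-field, it has a nonzero solution \cite{Na}. This contradicts the anisotropy of $\bH$.
\end{proof}

\begin{thm}\label{charp}
If $F$ has positive characteristic, then $d=1$.
\end{thm}

\begin{proof}
Keep the assumption $d>1$. Let $\F_q$ and $\F_{q_L}$ be the constant fields of $K$ and $L$, with $q_L=p^f$. By Zsigmondy's theorem, there is a prime $\ell$ modulo which $p$ has order $f(n-1)$. The exceptional exponent $6$ does not occur, since $n\geq6$ and $n\neq7$. We have $\ell>f$, and $\ell>n$ because $n$ is composite. Put $b=\ord_\ell(q_L^{n-1}-1)\geq1$. We first show that
\begin{equation}\label{denominator}
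\ord_\ell\prod_{j=2}^nL(j,\chi^j)\geq-cb.
\end{equation}
Up to powers of $p$, the denominator of $\zeta_K(j)$ divides $(q^{j-1}-1)(q^j-1)$. For $\chi\neq1$, the denominator of $L(j,\chi)$ is $1$ if $q_L=q$, and divides $(q^{j-1}+1)(q^j+1)$ if $q_L=q^2$. Among all these factors, $\ell$ divides only $q^{n-1}-1$ if $q_L=q$, and only $q^{n-1}+1$ if $q_L=q^2$. That factor occurs twice in the inner case and once in the outer case. This proves \eqref{denominator}.

Every $w\in T$ splits in $L$, so $q_w$ is a power of $q_L$. Since $d_w\nmid n-1$, \eqref{division} gives $\ord_\ell\lambda_w\geq b$.

Fix $v\in S$ and write $q_v=q_L^e$. The stabilizer $A_v$ acts faithfully on $K_v$. It acts on the residue field through a group of order dividing $ef$. Its tame inertia quotient embeds into $\F_{q_v}^\times$, and its wild inertia group is a $p$-group. The factors $i=1$ and $i=n-1$ of \eqref{division} therefore give
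\[ \ord_\ell\lambda_v\geq\ord_\ell(q_v-1)+b+\ord_\ell e\geq b+\ord_\ell|A_v|. \]
By Theorem \ref{prasad} and \eqref{denominator}, we obtain $\ord_\ell\mu\geq(|T|-c)b+\ord_\ell|A_v|$.

Let $t=[A:A_v]$, so that $t\leq|T|$. Proposition \ref{identity} and Lemma \ref{places} now yield
\[ \ord_\ell t\geq|T|-c\geq\max\{1,t-2\}. \]
This is impossible for $\ell\geq7$.
\end{proof}

\section{Beams of characteristic zero}

Let $F$ have characteristic zero and let $n\geq6$. Write $h_L$ for the class number of $L$.

\begin{lem}\label{index}
We have $[\Gamma:\Gamma']\leq\delta^{|S|}n^{|E|}\,h_L\,2^{m-1}|\mathbf Z(K)|$.
\end{lem}

\begin{proof}
An element of $\Gamma$ is represented, uniquely up to $L^\times$, by some $g\in B^\times$ with $\nu=g^*g\in K^\times$. The element $\nu$ is totally positive, and $N_{L/K}\Nrd g=\nu^n$.

For each finite place $w$, consider the valuation of $\Nrd g$ modulo $n$ at a prime above $w$. If there are two such primes, the two values are opposite. The value is zero at ramified places, by the norm relation. It is also zero at hyperspecial places outside $S$, where $g$ is a scalar times a unit of a maximal order. If $d>1$, then $S\subseteq E$, and otherwise $n=\delta$. So all values vanish on a subgroup of index at most $\delta^{|S|}n^{|E|}$.

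On this subgroup we have $(\Nrd g)=\mathfrak a^n$, and the class of $\mathfrak a$ defines a homomorphism to the class group of $L$. In its kernel we can scale $g$ so that $\Nrd g$ and $\nu$ are units. There are at most $2^{m-1}$ totally positive units modulo squares. On a further subgroup of at most this index, we can thus also arrange $\nu=1$. Then $\Nrd g$ is a root of unity, well defined modulo $n$-th powers of roots of unity. There are $|\mathbf Z(K)|$ such classes, and the elements with trivial class lie in $\Gamma'$.
\end{proof}

\begin{lem}
We have
\begin{equation}\label{size}
D_K^{(n^2-5)/2}\,\mathfrak d^{a_n-1}c_n^m\leq1.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{mass} and Lemma \ref{index}, $\mu\leq m2^{m-1}h_Ln^{|E|}$. Since $\prod e_w\geq n^{|E|}$, it suffices to show that $m2^{m-1}h_L\leq D_L$. For $m=1$, count reduced binary forms. For $m\geq2$, let $M$ be the Minkowski bound of $L$. Then
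\[ h_L\leq M^2\zeta_L(2)\leq\Bigl(\frac{(2m)!}{(2m)^{2m}}\Bigr)^2\Bigl(\frac{4\pi^2}{9}\Bigr)^mD_L. \]
After multiplication by $m2^{m-1}$, the coefficient of $D_L$ is below $0.7$ for $m=2$ and decreases with $m$.
\end{proof}

We will use the following values, the last row being rounded up.
\[
\begin{array}{c|cccccc}
n&6&7&8&9&10&11\\\hline
a_n&7&13.5&13.5&22&22&32.5\\
-\log_{10}c_n&11.43&14.16&16.84&19.42&21.84&24.06
\end{array}
\]
We also use standard discriminant bounds \cite{Od}. The root discriminant $\rho=D_K^{1/m}$ is at least $\sqrt5$, $3.65$, $5$, $6$ for $m\geq2,3,4,5$, respectively. If $m=2$, then $D_L\geq117$.

By Deligne and Ribet \cite{DR}, for every prime $\ell$ and every place $w\nmid\ell$ unramified in $L$,
\begin{equation}\label{DR}
\bigl(1-\chi^j(w)q_w^j\bigr)L(1-j,\chi^j)\quad\text{is $\ell$-integral}\qquad(j\geq2).
\end{equation}

\begin{lem}\label{numerator}
A prime $\ell>\max\{2n+1,m\}$ with $\ell\nmid D_K$ divides none of the numerators of the values $L(1-j,\chi^j)$, $2\leq j\leq n$.
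\end{lem}

\begin{proof}
Choose $w$ such that $q_w$ is a primitive root modulo $\ell$. Then \eqref{DR} shows that all these values are $\ell$-integral. Now apply Theorem \ref{prasad} and Proposition \ref{identity}.
\end{proof}

The special values below are obtained from $L(1-j,\theta)=-B_{j,\theta}/j$ for Dirichlet characters $\theta$.

\begin{prop}\label{fields}
If $n\geq7$, then $n\in\{7,8\}$, $K=\Q$ and $L=\Q(\sqrt{-3})$.
\end{prop}

\begin{proof}
Suppose first that $m\geq2$. For $n=9$, \eqref{size} fails: if $m=2$, then $D_K^{38}\mathfrak d^{21}\geq D_L^{19}>10^{39}$, and if $m\geq3$, then $\rho^{38}>10^{21}$. Passing from $n=j-1$ to $n=j\geq10$ multiplies the left side of \eqref{size} by at least
\[ \bigl(\rho^{j-1/2}(j-1)!/(2\pi)^j\bigr)^m>1. \]
Hence $n\leq8$, and \eqref{size} gives $\rho<4.41$. This leaves five quadratic and two cubic fields, all excluded by Lemma \ref{numerator}:
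\[
\begin{array}{c|ccccccc}
D_K&5&8&12&13&17&49&81\\\hline
j&6&6&4&4&4&4&4\\
\zeta_K(1-j)&\frac{67}{630}&\frac{19^2}{252}&\frac{23}{60}&\frac{29}{60}&\frac{41}{30}&\frac{79}{210}&\frac{199}{90}
\end{array}
\]

So $K=\Q$. The numerator $691$ of $\zeta(-11)$ excludes $12\leq n\leq344$. For larger $n$ we have $c_n>1$, contrary to \eqref{size}. For $7\leq n\leq11$, \eqref{size} gives $D_L\leq22$. The remaining fields have the following values.
\[
\begin{array}{c|cccccccc}
D_L&3&4&7&8&11&15&19&20\\\hline
j&9&7&7&7&7&5&5&5\\
|L(1-j,\chi)|&\frac{2\cdot809}{27}&\frac{61}{2}&16\cdot73&9\cdot307&306\cdot71&32\cdot31&10\cdot269&6\cdot587
\end{array}
\]
Lemma \ref{numerator} leaves only $D_L=3$ with $n\leq8$.
\end{proof}

For $D_L=3$, the values $|L(1-j,\chi^j)|$, $j=2,\dots,8$, are $\frac1{12},\frac29,\frac1{120},\frac23,\frac1{252},\frac{14}3,\frac1{240}$. Thus
\begin{equation}\label{eisenstein}
\mu=\frac{\prod_w\lambda_w}{2^{10}\,3^8\,5}\quad(n=7),\qquad\mu=\frac{\prod_w\lambda_w}{2^{15}\,3^9\,5^2}\quad(n=8).
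\end{equation}

\begin{lem}\label{hyperspecial}
In these two cases, let $w\neq3$. For a parahoric subgroup that is not hyperspecial, $\lambda_w$ has a prime factor $r\geq11$. Consequently $E=\emptyset$.
\end{lem}

\begin{proof}
Put $x=\chi(w)w$. For $j=5$ and $j=n$, Zsigmondy's theorem gives a prime $r_j\geq11$ modulo which $x$ has order $j$. Both primes divide $|\mathcal M_w|$. Up to sign, $(x-1)|M_w|'$ is a product of terms $\prod_{i=1}^a(x^{bi}-1)$, where the numbers $ab$ add up to $n$. If $r_n$ divides $|M_w|$, there is only one term. If $r_5$ divides it as well, then $b=1$, which is the hyperspecial case. The last claim follows from \eqref{eisenstein} and Proposition \ref{identity}.
\end{proof}

\begin{thm}\label{charzero}
If $F$ has characteristic zero, then $d=1$ and $\delta\leq8$.
\end{thm}

\begin{proof}
Recall that $d>1$ implies $n\geq6$ and $S\subseteq E$. By Proposition \ref{fields} and Lemma \ref{hyperspecial}, it only remains to exclude $(\delta,d)=(3,2)$. In this case \eqref{size} gives $\rho<5.5$, so $m\leq4$.

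Fix $v\in S$. Let $\ell$ be a prime modulo which $q_v$ has order $5$, and put $a=\ord_\ell(q_v^5-1)$. By \eqref{division}, $\ell^a$ divides $\lambda_v$, whereas $\ord_\ell\mu\leq0$. By \eqref{DR} with $w=v$, the values $L(1-j,\chi^j)$ for $j=2,3,4,6$ are $\ell$-integral. So $\ell^a$ divides the denominator of $L(-4,\chi)$.

By \eqref{DR} again, $q_w^{10}\equiv1\pmod{\ell^a}$ for almost all $w$. Hence $[K(\zeta_{\ell^a}):K]$ divides $10$, and $K$ contains a subfield of $\Q(\zeta_{\ell^a})$ of degree at least $\varphi(\ell^a)/10$. This forces $\ell^a\in\{11,31,41\}$. The last two values would give $\rho\geq31^{2/3}>9$, so $\ell^a=11$.

It follows that $(q_v^5-1)/(q_v-1)$ divides $55$. But this number is $31$ for $q_v=2$ and at least $121$ otherwise.
\end{proof}

\section{The dimensions seven and eight}\label{seven}

The last two sections used only the transitivity of $\Lambda$. We now use that $G$ acts freely.

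Suppose that $F$ has characteristic zero and $\delta=n\in\{7,8\}$. Then $K=\Q$, $S=\{p\}$ and $\Lambda=\Gamma$. Let $\Lambda^*\geq\Lambda$ consist of all elements of $\aH(\Q)$ that normalize every $P_w$ with $w\neq p$. Equation \eqref{mass} and Lemma \ref{index} also apply to $\Lambda^*$. The index $[\Lambda^*:\psi\Delta]$ is at most $n|\mathbf Z(\Q)|$, and it divides this number because both are powers of the same prime. Hence $1/\mu$ is an integer divisible by $|\Lambda_y^*|$.

By \eqref{eisenstein}, $|\Lambda^*_y|$ and $\lambda_3$ thus have no prime factors other than $2,3,5$. So $|M_3|$ is divisible by $7\cdot13$, and also by $41$ if $n=8$. By the local Dynkin diagrams of ramified unitary groups \cite{Ti}, $M_3$ has type $B_3$ or $C_3$ for $n=7$, and type $C_4$ or ${}^2D_4$ for $n=8$. We have $\lambda_3=80$ in the last case and $\lambda_3=1$ otherwise. In particular,
\begin{equation}\label{five}
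\ord_5\mu<0,\qquad\ord_r\mu=0\quad\text{for all primes }r\geq7.
\end{equation}

Type $B_3$ does not occur. Indeed, $B$ splits everywhere, so for $n=7$ the group $\bH$ belongs to a definite hermitian form, which is similar to the standard one. The stabilizers of $\mathcal O_L^7$ are hyperspecial away from $3$ and have type $B_3$ at $3$. Any other such family is conjugate to this one away from $p$: adjust the types at split primes $w=\pi\bar\pi$ by $\mathrm{diag}(\pi/\bar\pi,1,\dots,1)$, and use strong approximation. A cyclic permutation of the coordinates would then give an element of order $7$ in a vertex stabilizer of $\Lambda^*$.

For $w\neq p$, let $T_w$ be the nonabelian simple quotient of $P_w$. It is $\mathrm{PSL}_n(w)$ or $\PSU_n(w)$ for $w\neq3$. For $w=3$ it is $\PSp_6(3)$, $\PSp_8(3)$ or $\mathrm P\Omega_8^-(3)$, and here the last group can be dropped. Indeed, for $n=8$ the discriminant of the hermitian form is a local norm at infinity and at all $w\neq3$. It is therefore a norm at $3$, so $\bH$ is quasi-split there and ${}^2D_4$ does not occur. By strong approximation, $\psi\Delta$ maps onto each $T_w$.

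\begin{lem}\label{onto}
The group $\Lambda\cap\psi\Delta$ maps onto each $T_w$.
\end{lem}

\begin{proof}
Since $\Lambda^*=\Lambda\Lambda^*_y$, the index of the image has no prime factors other than $2,3,5$.

For $w\geq7$, the image thus contains a Sylow $w$-subgroup. If it were proper, it would lie in a proper parabolic subgroup. The index of such a subgroup has a prime factor $r\geq11$, by Lemma \ref{hyperspecial}.

By the tables of maximal subgroups in \cite[Chapter 8]{BHR}, no proper subgroup of a group below has order divisible by the number under it.
\[
\begin{array}{ccccc}
\PSU_7(2)&\PSU_8(2)&\PSU_7(5)&\PSU_8(5)&\PSp_8(3)\\\hline
11\cdot43&17\cdot43&449\cdot521&313\cdot449&13\cdot41
\end{array}
\]

It remains to treat $n=7$ and $T_3=\PSp_6(3)$. Here $[\Lambda^*:\psi\Delta]=7$, since $\Lambda^*$ is transitive on types. So $\Lambda^*$ acts on $T_3$ by inner automorphisms, and it suffices to show that $\Lambda$ maps onto $T_3$. By \eqref{mass}, $|\Lambda_y^*|=2^{10}\,3^8\,5$. Hence $\Lambda_y^*$ lies in $\psi\Delta\cong\Delta$. The kernel of $P_3\to\mathrm{Sp}_6(3)$ is a pro-$3$ group, so the image of $\Lambda_y^*$ in $T_3$ is a proper subgroup of odd index.

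The group $T_3$ is the product of the images of $\Lambda$ and $\Lambda^*_y$. In every factorization of $\PSp_6(3)$ into proper subgroups, one factor lies in a point stabilizer, of index $364=4\cdot7\cdot13$ \cite[Theorem A]{LPS}. Neither image can do so. Therefore the image of $\Lambda$ is $T_3$.
\end{proof}

We need two more known results.
\begin{enumerate}
\item The group $\Delta$ has the congruence subgroup property, so its profinite completion is $\prod_{w\neq p}P_w$. For special unitary groups of hermitian forms in at least four variables over a quadratic extension, of $S$-rank at least $2$, the congruence kernel is central and dual to the metaplectic kernel. The latter vanishes because $\bH$ is isotropic at $p$. See \cite{PR} for these results of Rapinchuk, Tomanov and Prasad--Rapinchuk.
\item A closed subgroup of $P_5=\SU_n(\Z_5)$ that maps onto $\SU_n(\F_5)$ equals $P_5$ \cite{Va}. Hence the kernel of $P_5\to T_5$ lies in the Frattini subgroup.
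\end{enumerate}

\begin{thm}\label{seveneight}
If $F$ has characteristic zero, then $\delta\notin\{7,8\}$.
\end{thm}

\begin{proof}
Otherwise, choose $k\geq1$ minimal such that some group $G$ acts regularly on $\beth^k$. Then $G$ is transitive on the factors, since the stabilizer of the coordinates outside one orbit acts regularly on the factors in that orbit. As $|S|=1$, the blocks are single factors. If we identify the factors by means of elements of $G$, the image of $G$ lies in $\Lambda\wr\mathrm{Sym}(k)$, and the stabilizer of each factor induces $\Lambda$ on it.

Let $G_0$ be the kernel of the action on the factors, and let $G_1\leq G_0$ be the subgroup preserving all $k$ heights. Then $G_1$ embeds into $\Lambda^k$ and acts freely on the vertices of $X^k$. Its number $N$ of orbits on the vertices of one type is independent of the type, because all vertex stabilizers in $\PGL_n(\Q_p)^k$ have the same volume. Counting $G_0$-orbits on $\beth^k$ gives
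\[ [G:G_0]=N\cdot[\Z^k:G_0/G_1]. \]
So $N$ divides $k!$.

Put $\Theta=G_1\cap(\psi\Delta)^k$, a normal subgroup of $G$, and let $\iota=[(\psi\Delta)^k:\Theta]$. Comparing masses gives
\[ \iota\cdot\bigl(|\mathbf Z(\Q)|\,\mu\bigr)^k=N\cdot[G_1:\Theta], \]
where $[G_1:\Theta]$ divides a power of $n$. By \eqref{five},
\begin{equation}\label{iota}
5\mid\iota,\qquad\ord_r\iota\leq\ord_rk!<k/2\quad\text{for all primes }r\geq11.
\end{equation}

Consider the image of $\Theta$ in $T_w^k$. By Lemma \ref{onto}, its projections to the factors are normal in $T_w$. Since $G$ is transitive on the factors, they are all trivial or all onto. In the second case, the image is a product of diagonal subgroups on disjoint sets of factors, and these sets have equal size. In both cases the image is isomorphic to $T_w^j$, with $j=k$ or $j\leq k/2$. The order of $T_w$ has a prime factor $r\geq11$, and $r^{k-j}$ divides $\iota$. So \eqref{iota} forces $j=k$.

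Let $U$ be the closure in $P=\prod_{w\neq p}P_w^k$ of the preimage of $\Theta$. It has index $\iota$ by (1). It maps onto every $T_w^k$, and by (2) onto $P_5^k$. Choose a product of open normal subgroups of the $P_w^k$ that is open in $P$ and contained in $U$, and pass to the finite quotient. Its composition factors of order divisible by $5$ are those coming from $P_5^k$ and the copies of $T_w$ with $w\neq5$. The $T_w$ are pairwise non-isomorphic, so all these factors occur in the image of $U$ with full multiplicity. Thus $5\nmid\iota$, contrary to \eqref{iota}.
\end{proof}

\section{Existence of beams}

A group that acts regularly on $\Lat(F^\delta)$ is a modular Garside group with this single beam. Indeed, identify the lattice with the group so that the action is by right multiplication. Then $\Rad^{-1}$ commutes with the action, so it is left multiplication by an element $s$. This is a strong order unit with $[s^{-1},e]$ finite.

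\begin{prop}\label{examples}
The following occur as lattices of modular Garside groups:
\begin{enumerate}
\item $\Lat(\F_q((t))^\delta)$, for every prime power $q$ and every $\delta\geq3$;
\item $\Lat(\Q_p^5)$, for every odd prime $p$ that splits in $\Q(\sqrt{-7})$;
\item a non-coordinatizable beam of dimension $3$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Cartwright and Steger \cite{CS} constructed a subgroup of $\PGL_\delta(\F_q((t)))$ acting regularly on the vertices of the building. Take its preimage in $\mathrm{GL}_\delta(\F_q((t)))/\F_q[[t]]^\times$.

(2) We use a definite form of the groups in \cite{PY}; compare \cite{MS}. Let $B$ be the division algebra over $L=\Q(\sqrt{-7})$ whose only nonzero invariants are $\pm1/5$, at the primes above $2$. Equip it with a positive unitary involution, and let $\bH=\SU(B,*)$ and $S=\{p\}$. Take $P_7$ special and $P_w$ hyperspecial for $w\neq2,7$. Then $\lambda_2=1\cdot3\cdot7\cdot15=315$, all other $\lambda_w$ equal $1$, and
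\[ \mu=2^{-4}\cdot\tfrac1{12}\cdot\tfrac{16}7\cdot\tfrac1{120}\cdot32\cdot315=1. \]
No root of unity has degree $5$ over $L$, and $\Nrd(-1)=-1$. So $\Delta$ is torsion-free, and it acts regularly on the elements of each height.

Write $p=\pi\bar\pi$. By the Hasse principle for $\bH$, there is a unitary $g\in B$ with $\Nrd g=\pi/\bar\pi$. It preserves types at every $w\neq p$. By strong approximation, we can multiply it by an element of $\bH(\Q)$ so that it normalizes all these $P_w$. Then $g$ normalizes $\Delta$ and shifts heights by $\pm1$. Hence $\Delta\rtimes\langle g\rangle$ acts regularly on $\Lat(\Q_p^5)$.

(3) Radu \cite{Ra} constructed an $\tilde A_2$-building whose residues are Hughes planes, with a type-rotating group $\Gamma$ acting regularly on its vertices. By \cite{Hi}, the pairs $(x,j)$, where $x$ is a vertex and $j\in\Z$ is congruent to its type modulo $3$, form a modular lattice. The pairs $(\gamma,j)\in\Gamma\times\Z$ with $j$ congruent to the type shift of $\gamma$ act regularly on it. They form a modular Garside group with $s=(1,3)$; Garside groups were obtained from this building in \cite[Section 5]{HH}. The interval $[s^{-1},e]$ is the lattice of a non-desarguesian plane. So there is one beam, and it is not coordinatizable.
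\end{proof}

Part (3) answers the question about dimension $3$ at the end of \cite{Di}. It only combines the cited works.

\section{Summary}

By Dietzel's theorem, a beam of dimension $\delta\geq4$ is coordinatizable. In a modular Garside group, every coordinatizable beam of dimension $\delta\geq3$ is coordinatized by a commutative local field (Theorems \ref{charp} and \ref{charzero}). For $\delta\geq7$ this field has positive characteristic (Theorems \ref{charzero} and \ref{seveneight}), so it is some $\F_q((t))$. Together with Proposition \ref{examples}, this proves Theorem A. If no beam has dimension $2$ or $3$, the group itself is virtually a product of a free abelian group and arithmetic groups (Corollary \ref{virtual}).

One case separates Theorem A(2) from the optimal statement: we do not know whether a modular Garside group can have a beam of dimension $6$ and characteristic zero. Our proof of Theorem B needs cocompactness to find a periodic flat, so it says nothing about Galois lattices that are not cocompact.

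\end{document}
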